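# Sharp regularity thresholds for the subsonic limit of the three-dimensional Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, as the sound speed $\alpha$ tends to infinity, the Schrödinger component of the 3D Zakharov system converges in $L^2$ to the solution of the cubic Schrödinger equation at rate $\alpha^{-1}$ for data that are merely bounded in the energy space $H^1\times L^2$. For compatible data in $H^2\times H^1$ the rate is $\alpha^{-2}$. The wave component converges at rate $\alpha^{-1}$ for data in $H^2\times H^1$, and at rate $\alpha^{-2}$ for data in $H^3\times H^2$. All four regularity thresholds are optimal. The estimates hold on every compact subinterval of the lifespan of the limiting solution.

## 1. Introduction

On $\mathbb R^3$ consider the Zakharov system
$$
iu_t+\Delta u=nu,\qquad \alpha^{-2}n_{tt}-\Delta n=\Delta|u|^2,\qquad (u,n,n_t)(0)=(u_0,n_0,n_1), \tag{Z}
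$$
with $n$ real. Its formal limit as $\alpha\to\infty$ is
$$
iv_t+\Delta v=-|v|^2v,\qquad v(0)=u_0. \tag{NLS}
$$
The initial layer $w$ is defined by
$$
w_{tt}=\alpha^2\Delta w,\qquad w(0)=n_0+|u_0|^2,\qquad w_t(0)=n_1+\partial_t|u|^2(0).
$$
With $D=|\nabla|$, put
$$
N=n+i(\alpha D)^{-1}n_t,\qquad M=N+|u|^2,\qquad q=n+|u|^2-w .
$$
We measure $(u,N)$ in $\mathcal H^s=H^s\times H^{s-1}$, so $\mathcal H^1$ is the energy space. The data may depend on $\alpha$. The normalization $2iu_t-\Delta u=-nu$ of [JSW] becomes (Z), with sound speed $2\alpha$, under $(u,n)\mapsto(\bar u(2t),n(2t))$.

### Previous results

Schochet and Weinstein [SW] proved convergence for regular data, and Added and Added [AA] obtained the first rates. Ozawa and Tsutsumi [OT] found the optimal rates for $u-v$ for Schwartz data: $\alpha^{-1}$ in general, and $\alpha^{-2}$ for compatible data. Kenig, Ponce and Vega [KPV] treated small data in weighted Sobolev spaces. Masmoudi and Nakanishi proved convergence without a rate in $\mathcal H^s$ for $s>3/2$ [MN1] and in $\mathcal H^1$ [MN2], under conditions on the high-frequency tails of the data.

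The best quantitative result I know of is due to Jia, Shen and Wu [JSW]. They prove the four estimates below without weights or smallness, on a short time interval determined by the $\mathcal H^3$ norm of the data.

| Estimate in $L^\infty_tL^2_x$ | Data in [JSW] | Data here (optimal) |
|---|---|---|
| $u-v=O(\alpha^{-1})$ | $\mathcal H^3$ | $\mathcal H^1$ |
| $u-v=O(\alpha^{-2})$, compatible data | $\mathcal H^4$ | $\mathcal H^2$ |
| $q=O(\alpha^{-1})$ | $\mathcal H^3$ | $\mathcal H^2$ |
| $q=O(\alpha^{-2})$ | $\mathcal H^4$ | $\mathcal H^3$ |

In [JSW], compatibility means that $n_0+|u_0|^2=0$ and that $D^{-1}n_1$ is bounded in $H^1$. Here the weaker condition $\|M_0\|_2=O(\alpha^{-1})$ suffices.

### New results

**Theorem 1.** Let $s=1$ or $3/2<s\le3$, and let $A,T>0$. There are $\alpha_0$ and $C$, depending only on $s,A,T$, with the following property. Suppose that $\alpha\ge\alpha_0$, that $\|(u_0,N_0)\|_{\mathcal H^s}\le A$, and that $v$ exists on $[0,T]$ with $\|v\|_{L^\infty H^1}\le A$. Then the solution of (Z) exists on $[0,T]$, satisfies $\|(u,N)\|_{L^\infty\mathcal H^s}\le C$, and
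$$
\sup_{[0,T]}\|u-v\|_2\le C\big(\alpha^{-1}\|M_0\|_2+\alpha^{-\min(s,2)}\big). \tag{1}
$$
If $s>3/2$, then also
$$
\sup_{[0,T]}\big\|n+|u|^2-w\big\|_2\le C\alpha^{1-s}. \tag{2}
$$

The cases $s=1,2,3$ give the last column of the table. After enlarging $A$, the hypothesis on $v$ always holds for some $T$ depending only on $\|u_0\|_{H^1}$. For fixed $u_0$ it holds for every $T$ below the maximal existence time of $v$.

**Theorem 2.** Fix $f\neq0$ with $\hat f\in C_c^\infty$. There is $c_f>0$ with the following property. Let $s=1$ or $3/2<s\le3$, let $R\ge1$, and take the compatible data
$$
u_0=(1+R\alpha^{-s}e^{i\alpha x_1})f,\qquad n_0=-|u_0|^2,\qquad n_1=0,
$$
which are bounded in $\mathcal H^s$ as $\alpha\to\infty$. Then
$$
\liminf_{\alpha\to\infty}\ \alpha^{s}\sup_{0\le t\le1/\alpha}\|u-v\|_2\ge c_fR .
$$
If $s>3/2$, then also
$$
\liminf_{\alpha\to\infty}\ \alpha^{s-1}\sup_{0\le t\le1/\alpha}\|q\|_2\ge c_fR .
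$$

Consequently, **no estimate in the table holds uniformly on bounded subsets of $\mathcal H^\sigma$ when $\sigma$ is below the index in the last column**, however short the time interval.

- For the last three rows, apply Theorem 2 with $s$ strictly between $\max(\sigma,3/2)$ and that index.
- For the first row, take $s=1$. When $\sigma<1$, the $\mathcal H^\sigma$ norm of the data is bounded independently of $R$ once $\alpha$ is large, and $R$ is arbitrary.

For $1<s\le3/2$ we obtain only the conclusions of the case $s=1$. The intermediate rates in that range are not addressed.

### Method

The quadratic interactions are resonant at frequencies of size $\alpha$. We estimate the error dynamically only below that frequency, where a normal form applies. Above it we use uniform Sobolev bounds.

The difficulty is the effect of high frequencies on low ones. We control it with Candy's bilinear restriction theorem [C], which was applied to the 4D Zakharov system in [CHN]. In the energy space this alone loses a factor $\alpha^\epsilon$. We remove the loss with a local energy decay estimate for the coupled high-frequency system, using a hyperplane weight in the spirit of Planchon and Vega [PV].

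The energy cancellation in Section 6 goes back to [SW], and frequency-localized energies were used in [MN1]. The splitting of the cubic term in Section 5 follows [JSW].

## 2. Preliminaries

Write $\rho=|u|^2$, $m=n+\rho=\operatorname{Re}M$, $\Phi=D^{-1}\operatorname{Im}N$ and $J=2\operatorname{Im}(\bar u\nabla u)$. Then
$$
\rho_t=-\nabla\cdot J,\qquad n_t=-\alpha\Delta\Phi,\qquad \Phi_t=-\alpha m,\qquad M_t=-i\alpha DM+\rho_t. \tag{3}
$$

We use the following standard facts.

- For fixed $\alpha$ and $s\ge 1$, (Z) is locally well posed in $\mathcal H^s$, with existence time depending on the norm of the data. Higher regularity persists while the $\mathcal H^1$ norm is bounded. The mass $\|u\|_2^2$ and the energy $\|\nabla u\|_2^2+\frac12\|M\|_2^2-\frac12\|u\|_4^4$ are conserved [BC, GTV].
- (NLS) is locally well posed in $H^1$, with persistence of regularity [Caz]. Under the hypotheses of Theorem 1, $\|v\|_{L^\infty H^s}\le C(A,T)$.
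- The endpoint Strichartz estimate $\|e^{it\Delta}f\|_{L^2L^6}\lesssim\|f\|_2$ holds [KT].
- If $s>3/2$ and $|\sigma|\le s$, then $\|fg\|_{H^\sigma}\lesssim\|f\|_{H^s}\|g\|_{H^\sigma}$.

The letters $\lambda,\mu,\nu,\kappa,\beta$ denote elements of $\{1,2,4,\dots\}$. Let $P_{\le L}=\chi(D/L)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Put $P_{>L}=1-P_{\le L}$, $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. We write $f_\lambda=P_\lambda f$, and similarly $f_{\le\lambda}$ and $f_{>\lambda}$. The inner product is $\langle f,g\rangle=\int f\bar g$. Space-time norms are taken over a compact interval $I$ with $|I|\le T$.

### The space $U$

Let $U$ be the Koch–Tataru space $U^2_\Delta(I)$; see [HHK]. Its atoms are the functions $\sum_j\mathbf 1_{I_j}(t)e^{it\Delta}f_j$, where $(I_j)$ is a finite partition of $I$ into intervals and $\sum_j\|f_j\|_2^2\le1$. The norm is the infimum of $\sum|c_k|$ over representations $\sum c_ka_k$ with atoms $a_k$.

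Spatial translations and bounded Fourier multipliers act boundedly on $U$. Checking on atoms gives
$$
\|f\|_{L^\infty L^2}+\|f\|_{L^2L^6}\lesssim\|f\|_U,\qquad \sum_Q\|P_Qf\|_U^2\le\|f\|_U^2, \tag{4}
$$
where the $P_Q$ are the projections onto disjoint frequency cubes.

We use the following special case of [C, Theorem 1.2 and Corollary 1.6]. Let $1<p\le2$. Suppose that the Fourier supports of $f$ and $g$ lie in two balls of radius $V/100$ whose centres are at distance $V$. Suppose also that one of the supports has diameter at most $d\le V/100$. Then
$$
\|f\bar g\|_{L^pL^2}\lesssim_p d^{\,2-2/p}\,V^{-1/2}\|f\|_U\|g\|_U. \tag{5}
$$

**Lemma 3.** For $0<\epsilon<1$ and $\mu\le\lambda$,
$$
\|P_\nu(f_\lambda\overline{g_\mu})\|_{L^1L^2}\lesssim_{\epsilon,T}|I|^{\epsilon/2}\,\nu^{-1/2}\min(\mu,\nu)^\epsilon\,\|f_\lambda\|_U\|g_\mu\|_U .
$$

*Proof.* Choose $p$ with $2-2/p=\epsilon$. Hölder's inequality in time then gives the factor $|I|^{\epsilon/2}$.

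If $\mu\le\lambda/8$, only $\nu\sim\lambda$ occurs. Cut the two supports into $O(1)$ cubes of sides $\lambda/1000$ and $\mu/1000$ respectively. Apply (5) with $V\sim\lambda$ and $d\sim\mu$.

If $\mu>\lambda/8$, then $\nu\lesssim\mu$. Cut both supports into cubes of side $\nu/1000$. Each cube interacts with $O(1)$ others. For $\nu\ge2$, interacting cubes are at distance $\sim\nu$, so (5) applies with $d\sim V\sim\nu$. For $\nu=1$, use Bernstein's inequality instead. Sum by Cauchy–Schwarz and (4). ∎

**Lemma 4.** Let $f\in C(I;L^2)$ solve $(i\partial_t+\Delta)f=F$, with $\|f\|_{L^\infty L^2}\le a$ and $\|F\|_{L^1L^2}\le b$. Then
$$
\|f\|_U\lesssim a+(ab)^{1/2}. \tag{6}
$$
Suppose in addition that $F=F_1+F_2$, where $\|F_1\|_{L^1L^2}\le b_1$ and $|\int_I\langle F_2,g\rangle\,dt|\le b_2\|g\|_U$ for all $g\in U$. Then
$$
\|f\|_U\lesssim a+(ab_1)^{1/2}+b_2\log(2+b/a). \tag{7}
$$

*Proof.* We use a stopping-time argument as in [HHK]. Let $h=e^{-it\Delta}f$ and $\delta_k=2^{-k}a$ for $k\ge0$. Starting at the left endpoint of $I$, stop whenever $h$ has moved a distance $\delta_k$ from its value at the previous stop. Let $L_k$ be the number of stops. Then $L_k\delta_k\le b$.

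Freezing $h$ between stops gives a step function $h_k$ within $\delta_k$ of $h$. The difference $h_{k+1}-h_k$ has at most $L_k+L_{k+1}+1$ steps, each of norm at most $2\delta_k$. Hence
$$
\|f\|_U\lesssim\sum_{k\ge0}\delta_k(1+L_k)^{1/2}.
$$
Since $\delta_kL_k^{1/2}\le(\delta_kb)^{1/2}$, we obtain (6).

Next test $F$ against the piecewise free solution whose data are the normalized increments of $h$ between consecutive stops. Its $U$ norm is at most $L_k^{1/2}$, so $L_k\delta_k\le b_1+b_2L_k^{1/2}$. Therefore
$$
\delta_kL_k^{1/2}\le(\delta_kb_1)^{1/2}+b_2 .
$$
Use this bound when $2^k\le2+b/a$, and the previous bound otherwise. This gives (7). ∎

### Nonresonant multipliers

For a symbol $\sigma(\eta,\zeta)$ define
$$
B_\sigma(f,g)(x)=(2\pi)^{-6}\iint e^{ix\cdot(\eta-\zeta)}\sigma(\eta,\zeta)\hat f(\eta)\overline{\hat g(\zeta)}\,d\eta\,d\zeta ,
$$
so that $B_1(f,g)=f\bar g$. Put
$$
\xi=\eta-\zeta,\qquad \theta=\frac{|\eta|^2-|\zeta|^2}{\alpha|\xi|}=\frac{\xi}{|\xi|}\cdot\frac{\eta+\zeta}{\alpha}.
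$$
If $(i\partial_t+\Delta)f=F$ and $(i\partial_t+\Delta)g=G$, then
$$
\partial_tB_\sigma(f,g)=-i\alpha DB_{\theta\sigma}(f,g)-iB_\sigma(F,g)+iB_\sigma(f,G). \tag{8}
$$

**Lemma 5.** There is an absolute constant $c\in(0,1/4)$ with the following property. Let $\hat f$ and $\hat g$ be supported in the ball of radius $c\alpha$ about $0$. Let $\sigma=\sum_{l\ge k}c_l\theta^l$ with $|c_l|\le1$ and $0\le k\le2$. If $6/5\le p\le3$ and $1/p_j+1/r_j=1/p$, then
$$
\|B_\sigma(f,g)\|_p\lesssim\alpha^{-k}\sum_{j=0}^k\|\nabla^jf\|_{p_j}\|\nabla^{k-j}g\|_{r_j}.
$$

*Proof.* Up to unimodular constants, $B_{\theta^l}(f,g)$ is a sum of $6^l$ terms $\alpha^{-l}\mathcal R(\partial^\gamma f\,\partial^{\gamma'}\bar g)$. Here $|\gamma|+|\gamma'|=l$, and $\mathcal R$ is a product of $l$ Riesz transforms. Keep $k$ derivatives and estimate the others by Bernstein's inequality. The result is at most $C^lc^{\,l-k}$ times the stated right side, with $C$ absolute. For small $c$ the series converges. ∎

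Fix a dyadic $\beta$ with $c\alpha/64<\beta\le c\alpha/32$, and set
$$
u_L=P_{\le16\beta}u,\qquad u_H=u-u_L,\qquad F_L=P_{\le16\beta}(nu).
$$
Then $(i\partial_t+\Delta)u_L=F_L$, and Lemma 5 applies to $u_L$ and $F_L$.

**Standing assumption for Sections 3–5.** The data and $v$ are as in Theorem 1, and $\alpha$ exceeds a large absolute constant. The pair $(u,N)$ is an $H^\infty$ solution on $I=[0,T']\subset[0,T]$, and
$$
\|(u,N)\|_{L^\infty(I;\mathcal H^s)}\le K. \tag{H}
$$
Implicit constants may depend on $s,A,T,K$, but not on $\alpha$ or $T'$.

## 3. High frequencies in the energy space

This section uses only the $\mathcal H^1$ bound contained in (H).

**Proposition 6.** For $\lambda\ge\beta$,
$$
\|u_\lambda\|_U\lesssim\alpha^{-1/500}\lambda^{-1/2}\log\lambda .
$$

*Proof.* **Step 1: a rough bound at all frequencies.** Let $Y=\sup_\lambda\lambda^{2/5}\|u_\lambda\|_U$. This is finite by smoothness and (6). By Bernstein's inequality and (4),
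$$
\|P_\lambda(nu)\|_{L^1L^2}\lesssim\|n\|_{L^\infty L^2}\big(\|u_{\le\lambda}\|_{L^2L^\infty}+\lambda^{1/2}\|u_{>\lambda}\|_{L^2L^6}\big)\lesssim\lambda^{1/10}Y. \tag{9}
$$
Since $\|u_\lambda\|_{L^\infty L^2}\lesssim\lambda^{-1}$, (6) gives $Y\lesssim1+Y^{1/2}$. Thus $Y\lesssim1$. By (4) and interpolation,
$$
\|u_\lambda\|_U+\|u_\lambda\|_{L^2L^6}\lesssim\lambda^{-2/5},\qquad\|u_\lambda\|_{L^2L^3}\lesssim\lambda^{-7/10}. \tag{10}
$$
Put $\delta_yu(x)=u(x-y)-u(x)$. Summing (10) against $\min(1,\lambda|y|)$ gives
$$
\|\delta_yu\|_{L^2L^6}\lesssim|y|^{2/5},\qquad\|\delta_yu\|_{L^2L^3}\lesssim|y|^{7/10}. \tag{11}
$$

**Step 2: local energy decay.** Fix $\lambda\ge\beta$ and $\kappa\sim\alpha^{1/100}$. Let $P=P_{\le4\lambda}-P_{\le\lambda/8}$, and put
$$
z=Pu,\qquad h=Pn,\qquad\psi=P\Phi,\qquad\omega=|u_{\le\kappa}|^2 .
$$
We claim that
$$
\int_I\!\int\omega h^2\,dx\,dt\lesssim\kappa^5\alpha^{-1/10}\sim\alpha^{-1/20}. \tag{12}
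$$

By (3), $h_t=-\alpha\Delta\psi$ and $\psi_t=-\alpha(h+P\rho)$. The energy bound gives $\|nu\|_{3/2}+\|\nabla\rho\|_{3/2}\lesssim1$, and
$$
\|h\|_2+\|\nabla z\|_2+\|\nabla\psi\|_2\lesssim1,\quad
\|z\|_2+\|\psi\|_2\lesssim\lambda^{-1},\quad
\|z\|_3+\|P\rho\|_2\lesssim\lambda^{-1/2}. \tag{13}
$$

Fix $j\in\{1,2,3\}$, let a prime denote $\partial_j$, and define
$$
b(t,x)=\kappa^2\int_{\{y_j<x_j\}}|u_{\le\kappa}(t,y)|^2\,dy .
$$
Bernstein's inequality in the two transverse variables gives $\omega\lesssim b'$. Since $\|u_t\|_{H^{-1}}\lesssim1$, we have $\|\partial_tu_{\le\kappa}\|_2\lesssim\kappa$. Bernstein's inequality then shows that
$$
b,\ b',\ b''',\ b_t,\ b_t',\ \omega,\ \nabla\omega,\ \omega_t\quad\text{are all }O(\kappa^5)\text{ in }L^\infty .
$$

The operator $X=b\partial_j+\frac12b'$ is real and skew-symmetric. Integration by parts gives
$$
-\operatorname{Re}\langle Xg,\Delta g\rangle=\int b'|\partial_jg|^2-\frac14\int b'''|g|^2 .
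$$
Consider the localized momentum
$$
\mathcal P=\langle-iXz,z\rangle+\alpha^{-1}\langle X\psi,h\rangle .
$$
By (13) and $\lambda\gtrsim\alpha$, we have $\mathcal P=O(\kappa^5\alpha^{-1})$. Using the equations and $\langle Xh,h\rangle=0$, we find
$$
\frac{d\mathcal P}{dt}=\int b'\big(2|\partial_jz|^2+|\partial_j\psi|^2\big)+2\operatorname{Re}\langle Xz,P(nu)\rangle-\langle XP\rho,h\rangle+O(\kappa^5\alpha^{-1}). \tag{14}
$$

In the two coupling terms, the part $\frac12b'$ of $X$ contributes $O(\kappa^5\lambda^{-1/2})$, by (13). In the part $b\partial_j$ the leading terms cancel:
$$
2\operatorname{Re}\big(\partial_j\bar z\,P(nu)\big)-h\,\partial_jP\rho=2\operatorname{Re}(\partial_j\bar z\,E_1)-hE_2 .
$$
Here, if $k$ denotes the real convolution kernel of $P$,
$$
E_1=P(nu)-hu=\int k(y)\,n(x-y)\,\delta_yu(x)\,dy,
$$
$$
E_2=\partial_jP\rho-2\operatorname{Re}(u\,\partial_j\bar z)=\int\partial_jk(y)\,|\delta_yu(x)|^2\,dy .
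$$
The last identity uses $\int\partial_jk=0$. From (10) and (11),
$$
\|\nabla z\|_{L^2L^3}\lesssim\lambda^{3/10},\qquad\|E_1\|_{L^2L^{3/2}}\lesssim\lambda^{-2/5},\qquad\|E_2\|_{L^1L^2}\lesssim\lambda^{-1/10}.
$$
So the time integral of the coupling terms is $O(\kappa^5\lambda^{-1/10})$. Integrating (14) and summing over $j$ gives
$$
\int_I\!\int\omega|\nabla\psi|^2\lesssim\kappa^5\alpha^{-1/10}.
$$

To pass from $\nabla\psi$ to $h$, use the identity
$$
\frac d{dt}\,\alpha^{-1}\!\!\int\omega\psi h=\int\omega\big(|\nabla\psi|^2-h^2\big)+\int\big(\psi\nabla\omega\cdot\nabla\psi-\omega hP\rho+\alpha^{-1}\omega_t\psi h\big).
$$
By (13), the differentiated quantity and the last integral are both $O(\kappa^5\lambda^{-1/2})$. This proves (12).

**Step 3: conclusion.** Split $P_\lambda(nu)=F_1+F_2$, where
$$
F_1=P_\lambda(nu_{\le\kappa})=P_\lambda(hu_{\le\kappa}),\qquad F_2=P_\lambda(nu_{>\kappa}).
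$$
By (12), $\|F_1\|_{L^1L^2}\lesssim\alpha^{-1/40}$.

For $F_2$, use Lemma 3 with $\epsilon=1/5$ when $\mu\le\lambda/8$, and the $L^2L^3\times L^2L^6$ Hölder inequality otherwise. Together with (10), this gives
$$
\begin{aligned}
\Big|\int_I\langle F_2,g\rangle\,dt\Big|&\lesssim\sum_{\mu>\kappa}\|u_\mu\overline{g_\lambda}\|_{L^1L^2}\\
&\lesssim\Big(\sum_{\kappa<\mu\le\lambda/8}\lambda^{-1/2}\mu^{-1/5}+\sum_{\mu>\lambda/8}\mu^{-7/10}\Big)\|g\|_U
\lesssim\lambda^{-1/2}\kappa^{-1/5}\|g\|_U .
\end{aligned}
$$
Now (7), with $a\sim\lambda^{-1}$ and the bound (9), yields
$$
\|u_\lambda\|_U\lesssim\lambda^{-1}+\lambda^{-1/2}\alpha^{-1/80}+\lambda^{-1/2}\alpha^{-1/500}\log\lambda .
$$
Since $\lambda\gtrsim\alpha$, the last term dominates. ∎

## 4. The Schrödinger error

**Proposition 7.** Under (H),
$$
\|u-v\|_{L^\infty L^2}\lesssim\mathcal E:=\alpha^{-1}\|M\|_{L^\infty L^2}+\alpha^{-\min(s,2)}.
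$$

*Proof.* Let $g=e^{it\Delta}P_{\le\beta}g_0$ with $\|g_0\|_2=1$. We first show that
$$
\Big|\int_0^t\!\!\int mu\bar g\Big|\lesssim\mathcal E\qquad(t\in I). \tag{15}
$$

*The contribution of $u_H$.* Lemma 3 with $\epsilon=1/1000$ and Proposition 6 give
$$
\|u_H\bar g\|_{L^1L^2}\lesssim\alpha^{1/1000-1/500}\sum_{\lambda\ge32\beta}\lambda^{-1}\log\lambda\lesssim\alpha^{-1}.
$$
So this contribution is $O(\alpha^{-1}\|M\|_{L^\infty L^2})$.

*The contribution of $u_L$.* Put $\sigma_0=(1-\theta^2)^{-1}$ and $\sigma_1=\theta\sigma_0$, and define
$$
Z[f]=\int\Big(\Phi\,B_{\sigma_0}(f,g)+i\,(D^{-1}m)\,B_{\sigma_1}(f,g)\Big)dx .
$$
We have $\Phi_t=-\alpha m$, $m_t=\alpha D^2\Phi+\rho_t$ and $\sigma_0-\theta\sigma_1=1$. Hence (8) gives
$$
\alpha\int mu_L\bar g=-\frac d{dt}Z[u_L]-iZ[F_L]+iS,\qquad S=\int(D^{-1}\rho_t)\,B_{\sigma_1}(u_L,g). \tag{16}
$$

Sobolev's inequality gives $\|\Phi\|_6+\|D^{-1}m\|_6\lesssim\|M\|_2$. By Lemma 5 with $k=0$ and $p=6/5$,
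$$
|Z[u_L]|\lesssim\|M\|_2\|u\|_3\|g\|_2\lesssim\|M\|_2,\qquad
|Z[F_L]|\lesssim\|M\|_2\|nu\|_{3/2}\|g\|_6\lesssim\|M\|_2\|g\|_6 .
$$

It remains to estimate $S$. If $s=1$, Lemma 5 gives
$$
|S|\lesssim\|J\|_{3/2}\|u\|_6\|g\|_6\lesssim\|g\|_6 .
$$
If $s>3/2$, then $J$ is bounded in $H^{s-1}\subset L^3$, and $\rho_t$ is bounded in $H^{s-2}$. Insert $\alpha\theta=2\frac{\xi}{|\xi|}\cdot\eta-|\xi|$ into $\sigma_1=\theta\sigma_0$, and apply Lemma 5 to $\sigma_0$. This gives
$$
|S|\lesssim\alpha^{-1}\big(\|J\|_3\|\nabla u\|_2+\|P_{\le\alpha}\rho_t\|_2\|u\|_3\big)\|g\|_6 .
$$
In both cases $|S|\lesssim\alpha^{1-\min(s,2)}\|g\|_6$. Integrating (16) and using $\|g\|_{L^2L^6}\lesssim1$ proves (15).

*Conclusion.* The error $r=u-v$ satisfies
$$
(i\partial_t+\Delta)r=mu-(|u|^2u-|v|^2v),\qquad r(0)=0.
$$
The Sobolev bounds on $u$ and $v$ give
$$
\|P_{>\beta}r\|_2\lesssim\alpha^{-s},\qquad
\big\||u|^2u-|v|^2v\big\|_{6/5}\lesssim(\|u\|_6^2+\|v\|_6^2)\|r\|_2\lesssim\|r\|_2 .
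$$
Estimate $P_{\le\beta}r$ by testing Duhamel's formula against $g$. By (15) and the Strichartz estimate,
$$
\|r(t)\|_2^2\lesssim\mathcal E^2+\int_0^t\|r(t')\|_2^2\,dt'.
$$
Gronwall's inequality finishes the proof. ∎

## 5. The wave error

**Proposition 8.** Under (H) with $3/2<s\le3$,
$$
\|q\|_{L^\infty L^2}\lesssim\alpha^{1-s},\qquad\|M-e^{-i\alpha tD}M_0\|_{L^\infty L^2}\lesssim\alpha^{1-\min(s,2)}.
$$

*Proof.* By the product estimate, $\rho$ is bounded in $H^s$, the functions $nu$ and $J$ are bounded in $H^{s-1}$, and $u_t$ and $\rho_t$ are bounded in $H^{s-2}$. In particular, (6) gives
$$
\|u_\lambda\|_U\lesssim\lambda^{1/2-s}. \tag{17}
$$

Define
$$
W=e^{-i\alpha tD}\big(M_0+i(\alpha D)^{-1}\rho_t(0)\big),\qquad Q=M+i(\alpha D)^{-1}\rho_t-W .
$$
Then $w=\operatorname{Re}W$ and $q=\operatorname{Re}Q$. Since $\|D^{-1}\rho_t\|_2\lesssim1$, both assertions follow from $\|Q\|_2\lesssim\alpha^{1-s}$.

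The functions $W$ and $Q$ are bounded in $H^{s-1}$, so $\|P_{>\beta}Q\|_2\lesssim\alpha^{1-s}$. It remains to estimate $P_{\le\beta}Q$.

The potential contributes $-2\rho\nabla n$ to $J_t$. Therefore
$$
\rho_{tt}=-\alpha^2D^2B_{\theta^2}(u,u)+2\nabla\cdot(\rho\nabla n).
$$
By (3), $(\partial_t+i\alpha D)Q=i(\alpha D)^{-1}\rho_{tt}$. That is,
$$
(\partial_t+i\alpha D)Q=-i\alpha DB_{\theta^2}(u,u)+2i\alpha^{-1}D^{-1}\nabla\cdot(\rho\nabla n),\qquad Q(0)=0. \tag{18}
$$
We estimate the $L^2$ contribution of each forcing term to the Duhamel formula for $P_{\le\beta}Q$.

*The quadratic term with both inputs $u_L$.* Let $\sigma=\theta^2/(1-\theta)$. By (8),
$$
i\alpha DB_{\theta^2}(u_L,u_L)=(\partial_t+i\alpha D)B_\sigma(u_L,u_L)+iB_\sigma(F_L,u_L)-iB_\sigma(u_L,F_L).
$$
For $G\in\{u_L,F_L\}$ we have
$$
\|G\|_{H^2}+\|u_L\|_{H^3}\lesssim\alpha^{3-s},\qquad\|G\|_3+\|u_L\|_\infty+\|\nabla u_L\|_3\lesssim1 .
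$$
Lemma 5 with $k=2$ therefore bounds both $\|B_\sigma(G,u_L)\|_2$ and $\|B_\sigma(u_L,G)\|_2$ by
$$
C\alpha^{-2}\big(\|\nabla^2G\|_2\|u_L\|_\infty+\|\nabla G\|_6\|\nabla u_L\|_3+\|G\|_3\|\nabla^2u_L\|_6\big)\lesssim\alpha^{1-s}.
$$
So this contribution is $O(\alpha^{1-s})$.

*The rest of the quadratic term.* After applying $P_{\le\beta}$, only the terms $B_{\theta^2}(u_\lambda,u_\mu)$ with $\lambda\sim\mu\gtrsim\beta$ remain. Each is a finite sum of double Riesz transforms of $\alpha^{-2}\partial^\gamma u_\lambda\,\partial^{\gamma'}\overline{u_\mu}$ with $|\gamma|+|\gamma'|=2$. Choose $0<\epsilon<\min(1,s-3/2)$. By Lemma 3 and (17), the $L^1L^2$ norm of this part of the forcing is at most
$$
C\alpha^{-1}\sum_{\nu\le\beta}\ \sum_{\lambda\gtrsim\beta}\nu^{1/2+\epsilon}\lambda^{3-2s}\lesssim\alpha^{5/2+\epsilon-2s}\le\alpha^{1-s}.
$$

*The cubic term when $s\le2$.* Since $\rho\nabla n$ is bounded in $H^{s-2}$, we have $\alpha^{-1}\|P_{\le\beta}(\rho\nabla n)\|_2\lesssim\alpha^{1-s}$. This completes the proof for $s\le2$.

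*The cubic term when $2<s\le3$.* Substitute $n=-\rho+q+w$ and treat the three parts separately.

(a) We have $2D^{-1}\nabla\cdot(\rho\nabla\rho)=-D(\rho^2)$. One integration by parts in time bounds this contribution by
$$
C\alpha^{-2}\big(\|\rho^2\|_{L^\infty L^2}+\|\rho\rho_t\|_{L^1L^2}\big)\lesssim\alpha^{-2}.
$$

(b) Splitting $q$ at frequency $\beta$ gives
$$
\alpha^{-1}\|\rho\nabla q\|_2\lesssim\alpha^{-1}\|\nabla q\|_2\lesssim\|Q\|_2+\alpha^{1-s}.
$$

(c) We claim that for every $g\in L^2$,
$$
\|u\,e^{-i\alpha tD}g\|_{L^2L^2}\lesssim\alpha^{-1/2}\|g\|_2. \tag{19}
$$
We may assume that $\hat g$ is supported in one of the six sectors $\pm\xi_j\ge|\xi|/\sqrt3$. Let $x'$ denote the two variables other than $x_j$. The change of variable $\xi_j\mapsto\alpha|\xi|$ and Plancherel's theorem give
$$
\|e^{-i\alpha tD}g\|_{L^\infty_{x_j}L^2_{t,x'}}\lesssim\alpha^{-1/2}\|g\|_2 .
$$
Bernstein's inequality in $x'$ and the fundamental theorem of calculus in $t$ give
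$$
\|u_\mu\|_{L^2_{x_j}L^\infty_{t,x'}}^2\lesssim\mu^2\Big(\|u_\mu(0)\|_2^2+\int_I\|u_\mu\|_2\|\partial_tu_\mu\|_2\,dt\Big)\lesssim\mu^{4-2s}.
$$
The square roots are summable in $\mu$ because $s>2$. Hölder's inequality now proves (19).

To use (19), pair the Duhamel integral with an $L^2$ function of norm one. The result is bounded by
$$
C\alpha^{-1}\int_I\!\int|u|^2\,|\nabla W|\,|e^{-i\alpha tD}g|
$$
for some vector-valued $g$ with $\|g\|_2\le1$. Since $\|\nabla W(0)\|_2\lesssim1$, Cauchy–Schwarz and two applications of (19) bound this by $C\alpha^{-2}$.

Finally, $\alpha^{-2}\le\alpha^{1-s}$, so altogether
$$
\|Q(t)\|_2\lesssim\alpha^{1-s}+\int_0^t\|Q(t')\|_2\,dt' .
$$
Gronwall's inequality completes the proof. ∎

## 6. Uniform bounds and proof of Theorem 1

**Proposition 9.** Let $3/2<s_0<s\le3$. Suppose that an $H^\infty$ solution on $[0,T']\subset[0,T]$ satisfies $\|(u,M)\|_{L^\infty\mathcal H^{s_0}}\le K_0$. Then, uniformly in $\alpha$,
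$$
\|(u,M)\|_{L^\infty\mathcal H^s}\le C(s,s_0,K_0,T)\,\|(u_0,M_0)\|_{\mathcal H^s}.
$$

*Proof.* In this proof, constants depend only on $s,s_0,K_0,T$. On a subinterval $I$ with left endpoint $t_0$, define
$$
a_\lambda=\sup_I\big(\lambda\|u_\lambda\|_2+\|M_\lambda\|_2\big),\qquad d_\lambda=a_\lambda+\lambda^{1/2}\|u_\lambda\|_U,\qquad Y^2=\sum_\lambda\lambda^{2s-2}a_\lambda^2 .
$$
Then $\|(u,M)\|_{L^\infty(I;\mathcal H^s)}\lesssim Y$.

Since $\|u\|_\infty+\|n\|_3\lesssim1$, the fractional Leibniz rule gives $\|n\|_{H^{s-1}}+\|\rho u\|_{H^s}\lesssim Y$ and
$$
\|nu\|_{H^{s-1}}\lesssim\|n\|_{H^{s-1}}\|u\|_\infty+\|n\|_3\|\langle D\rangle^{s-1}u\|_6\lesssim Y .
$$
Also $\|nu\|_{H^{s_0-1}}\lesssim1$. By (6), $d_\lambda\lesssim a_\lambda+\|P_\lambda(nu)\|_{L^1L^2}$. Using Minkowski's inequality, we conclude that
$$
\sum_\lambda\lambda^{2s-2}d_\lambda^2\lesssim Y^2,\qquad d_\lambda\lesssim\lambda^{1-s_0}. \tag{20}
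$$

Let $e_\lambda=\|\nabla u_\lambda\|_2^2+\frac12\|M_\lambda\|_2^2$, and let $\pi_\lambda$ be the square of the symbol of $P_\lambda$. From $n=m-\rho$ and (3),
$$
\frac{de_\lambda}{dt}=i\int m\,B_{\tau}(u,u)\,dx-2\operatorname{Im}\langle\nabla P_\lambda(\rho u),\nabla u_\lambda\rangle, \tag{21}
$$
where
$$
\tau=|\eta|^2\big(\pi_\lambda(\eta)-\pi_\lambda(\xi)\big)-|\zeta|^2\big(\pi_\lambda(\zeta)-\pi_\lambda(\xi)\big).
$$

Decompose the first term of (21) into the pieces $\int m_\nu B_\tau(u_{\lambda_1},u_{\lambda_2})$. By symmetry, assume $\lambda_2\le\lambda_1$. A piece vanishes unless $\lambda\lesssim\lambda_1\sim\max(\nu,\lambda_2)$.

We claim that on the frequency support of such a piece, $\tau$ agrees with the Fourier transform of a measure on $\mathbb R^6$ of mass $O(\nu\lambda_2)$. These masses are submultiplicative under products of symbols, and do not increase under composition with linear maps. The symbols $\pi_\lambda$, $\nabla\pi_\lambda$ and $\nabla(|\cdot|^2\pi_\lambda)$ have masses $O(1)$, $O(\lambda^{-1})$ and $O(\lambda)$. After inserting cutoffs, $\xi$, $\eta$ and $\zeta$ have masses $O(\nu)$, $O(\lambda_1)$ and $O(\lambda_2)$. There are two cases.

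- If $\lambda_2\sim\lambda_1$, the claim follows from
$$
\tau=\xi\cdot\Big(\int_0^1\nabla(|\cdot|^2\pi_\lambda)(\zeta+y\xi)\,dy-\pi_\lambda(\xi)(\eta+\zeta)\Big).
$$
- If $\lambda_2\ll\lambda_1\sim\nu$, the second term of $\tau$ has mass $O(\lambda_2^2)$. The first vanishes unless $\lambda\sim\lambda_1$. It equals $|\eta|^2\,\zeta\cdot\int_0^1\nabla\pi_\lambda(\xi+y\zeta)\,dy$, which then has mass $O(\lambda_1\lambda_2)$.

Thus, in the pairing with $m_\nu$, we may replace $B_\tau(u_{\lambda_1},u_{\lambda_2})$ by a superposition of products of translates of $u_{\lambda_1}$ and $\overline{u_{\lambda_2}}$, with total mass $O(\nu\lambda_2)$.

Put $\mu=\min(\nu,\lambda_2)$, so that $\nu\lambda_2\sim\mu\lambda_1$. By Lemma 3,
$$
\begin{aligned}
\int_I\Big|\int m_\nu B_\tau(u_{\lambda_1},u_{\lambda_2})\,dx\Big|\,dt
&\lesssim|I|^{\epsilon/2}\,\nu\lambda_2\,\nu^{-1/2}\mu^\epsilon(\lambda_1\lambda_2)^{-1/2}\,d_\nu d_{\lambda_1}d_{\lambda_2}\\
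&\sim|I|^{\epsilon/2}\mu^{1/2+\epsilon}\,d_\nu d_{\lambda_1}d_{\lambda_2}.
\end{aligned}
$$
Choose $0<\epsilon<\min(1,s_0-3/2)$. Then $\sum_\mu\mu^{1/2+\epsilon}d_\mu\lesssim1$ by (20). The other two frequencies are comparable, so (21) gives
$$
\sup_Ie_\lambda\le e_\lambda(t_0)+C|I|^{\epsilon/2}\sum_{\lambda_1\gtrsim\lambda}d_{\lambda_1}^2+Ca_\lambda\|\nabla P_\lambda(\rho u)\|_{L^1L^2}.
$$

Multiply by $\lambda^{2s-2}$ and sum. Use (20), and use mass conservation to control $\|P_1u\|_2$. We obtain
$$
Y^2\lesssim\|(u,M)(t_0)\|_{\mathcal H^s}^2+|I|^{\epsilon/2}Y^2 .
$$
The last term is absorbed when $|I|$ is below a constant depending only on $s,s_0,K_0,T$. Iteration proves the proposition. ∎

**Proof of Theorem 1.** First take $H^\infty$ data. We find $K_1=K_1(s,A,T)\ge A$ such that, for large $\alpha$, (H) with $K=2K_1$ implies (H) with $K=K_1$.

*The case $s=1$.* If $\|u(t)-v(t)\|_4\le1$, then $\|u(t)\|_4\le C(A)$. Conservation of mass and energy then gives $\|(u,N)(t)\|_{\mathcal H^1}\le K_1(A)$.

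Now assume (H) with $K=2K_1$. Proposition 7 and interpolation give $\|u-v\|_4\lesssim\alpha^{-1/4}$. This is at most $1$ for large $\alpha$, as required.

*The case $s>3/2$.* Fix $s_0\in(3/2,s)$, and assume (H) with some constant $K$. By Propositions 7 and 8, the pair
$$
\big(u-v,\ M-e^{-i\alpha tD}M_0\big)
$$
is $O(\alpha^{-1/2})$ in $L^2\times L^2$. It is also $O(1)$ in $\mathcal H^s$. By interpolation, its $\mathcal H^{s_0}$ norm is at most $1$ when $\alpha\ge\alpha_0(s,A,T,K)$.

Hence $\|(u,M)\|_{L^\infty\mathcal H^{s_0}}\le K_0(s,A,T)$, where $K_0$ does not depend on $K$. Proposition 9 gives $\|(u,N)\|_{L^\infty\mathcal H^s}\le K_1(s,A,T)$. Now choose $K=2K_1$.

In both cases, continuity and the local theory show that the solution exists on $[0,T]$ and satisfies (H) there. For $s=1$, Proposition 7 gives (1). For $s>3/2$, Proposition 8 gives (2), and also
$$
\|M\|_{L^\infty L^2}\le\|M_0\|_2+C\alpha^{1-\min(s,2)}.
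$$
Inserting this into Proposition 7 gives (1).

General data are limits in $\mathcal H^s$ of $H^\infty$ data. By continuous dependence for (NLS), the approximating data eventually satisfy the hypotheses with $A+1$ in place of $A$. For fixed $\alpha$, the uniform bound and local well-posedness for (Z) show that the approximating solutions converge in $C([0,T];\mathcal H^s)$ to the solution with the given data. The estimates pass to the limit. ∎

## 7. Proof of Theorem 2

We show that on the time scale $1/\alpha$ the components at frequency $\alpha e_1$ converge to a coupled transport system. The coupling is absent for (NLS).

Fix $R$, and use the time variable $\tau=\alpha t\in[0,1]$. By the local theory for (NLS) and Theorem 1, the functions $u,v$ are bounded in $H^s$, and $M,n,\rho,|v|^2$ are bounded in $H^{s-1}$, as $\alpha\to\infty$. The derivatives $u_t,v_t$ are bounded in $H^{-1}$. Interpolation therefore gives $u,v\to f$ in $L^\infty_\tau L^2$.

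Define
$$
\Gamma g=\alpha^{s-1}e^{-i\alpha(x_1-\tau)}P_{>\alpha/16}\,g .
$$
Then $\|\Gamma g\|_2\lesssim\|g\|_{H^{s-1}}$ and $\|\alpha\Gamma g\|_2\lesssim\|g\|_{H^s}$.

Call a function a test function if its spatial Fourier transform lies in $C_c^\infty([0,1)\times\mathbb R^3)$. Write $\rightharpoonup$ for convergence against test functions. For families bounded in $L^\infty L^2$, this is weak-$*$ convergence. Any sequence $\alpha\to\infty$ has a subsequence along which
$$
\alpha\Gamma u\rightharpoonup a,\qquad\alpha\Gamma v\rightharpoonup a^0,\qquad\Gamma M\rightharpoonup b,
$$
with $a,a^0,b\in L^\infty L^2$.

**Products.** If $g$ is bounded in $L^\infty H^{s-1}$ and $h\in\{u,v\}$, then
$$
\Gamma(gh)-f\,\Gamma g\rightharpoonup0,\qquad\Gamma(g\bar h)-\bar f\,\Gamma g\rightharpoonup0. \tag{22}
$$
To see this, note that against a fixed test function the projection in $\Gamma(gh)$ can be dropped for large $\alpha$. Write $g=g'+g''$ with $g'=P_{\le\alpha/16}g$, and split $h$ in the same way.

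- The product $g'h'$ has frequencies at most $\alpha/4$, so it contributes nothing.
- The product $g'h''$ satisfies $\alpha^{s-1}\|g'h''\|_1\lesssim\alpha^{-1}$.
- The product $g''h$ contributes $h\,\Gamma g$, and $(h-f)\Gamma g\to0$ in $L^\infty L^1$.

The same argument applies to $\bar h$. Since $\Gamma u$ and $\Gamma v$ tend to $0$, (22) shows that $\Gamma\rho$, $\Gamma|v|^2$ and $\Gamma(|v|^2v)$ all tend to $0$ against test functions.

**The limit system.** From (Z) and (3),
$$
(\partial_\tau+2\partial_1-i\alpha^{-1}\Delta)\,\alpha\Gamma u=-i\Gamma(nu), \tag{23}
$$
$$
\big(\partial_\tau+i(|\alpha e_1-i\nabla|-\alpha)\big)\Gamma M=-(ie_1+\alpha^{-1}\nabla)\cdot\Gamma J. \tag{24}
$$
By (22), the right sides are bounded against each test function.

The functions $\alpha\Gamma\bar u$ and $\Gamma\bar M$ satisfy equations of the same form, with some signs changed and with the additional term $-2i\alpha$ in the operator on the left. Testing those equations and dividing by $\alpha$ gives
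$$
\alpha\Gamma\bar u\rightharpoonup0,\qquad\Gamma\bar M\rightharpoonup0 .
$$
It follows that
$$
\Gamma m\rightharpoonup\tfrac12b,\qquad\Gamma n\rightharpoonup\tfrac12b,\qquad\Gamma\partial_1u\rightharpoonup ia,\qquad\Gamma\partial_1\bar u\rightharpoonup0 .
$$
Since $J_1=-i(\bar u\,\partial_1u-u\,\partial_1\bar u)$, (22) gives $\Gamma(nu)\rightharpoonup\frac12fb$ and $\Gamma J_1\rightharpoonup\bar fa$.

The symbol $|\alpha e_1+\xi|-\alpha$ converges locally uniformly to $\xi_1$. We may therefore pass to the limit in the weak forms of (23), (24) and the equation for $\alpha\Gamma v$. The result is
$$
(\partial_\tau+2\partial_1)a=-\tfrac i2fb,\qquad(\partial_\tau+\partial_1)b=-i\bar fa,\qquad(\partial_\tau+2\partial_1)a^0=0,
$$
with $a(0)=a^0(0)=Rf$ and $b(0)=0$.

This linear system has a unique solution in $L^\infty L^2$. The solution is smooth and proportional to $R$. It does not depend on $s$ or on the subsequence.

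**The lower bounds.** We have $\partial_\tau b(0)=-iR|f|^2$. Hence neither $b$ nor $fb$ vanishes identically, and in particular $a\ne a^0$. Put
$$
c_f=R^{-1}\min\big(\|a-a^0\|_{L^\infty L^2},\ \tfrac12\|b\|_{L^\infty L^2}\big)>0,
$$
which depends only on $f$. Weak-$*$ lower semicontinuity gives
$$
c_fR\le\liminf\|\alpha\Gamma(u-v)\|_{L^\infty L^2}\le\liminf\alpha^s\|u-v\|_{L^\infty L^2}.
$$

If $s>3/2$, then $M_0=0$ implies $\|w\|_{H^{s-1}}\lesssim\alpha^{-1}\|J(0)\|_{H^{s-1}}\to0$. Thus $\Gamma q=\Gamma m-\Gamma w\rightharpoonup\frac12b$, and
$$
c_fR\le\liminf\alpha^{s-1}\|q\|_{L^\infty L^2}.
$$
This proves Theorem 2. ∎

## References

[AA] H. Added and S. Added, Equations of Langmuir turbulence and nonlinear Schrödinger equation: smoothness and approximation, *J. Funct. Anal.* 79 (1988), 183–210.

[BC] J. Bourgain and J. Colliander, On wellposedness of the Zakharov system, *Int. Math. Res. Not.* 1996, no. 11, 515–546.

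[C] T. Candy, Multi-scale bilinear restriction estimates for general phases, *Math. Ann.* 375 (2019), 777–843. Numbering as in arXiv:1707.08944.

[CHN] T. Candy, S. Herr and K. Nakanishi, Global wellposedness for the energy-critical Zakharov system below the ground state, arXiv:2005.09932.

[Caz] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[GTV] J. Ginibre, Y. Tsutsumi and G. Velo, On the Cauchy problem for the Zakharov system, *J. Funct. Anal.* 151 (1997), 384–436.

[HHK] M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 917–941.

[JSW] R. Jia, J. Shen and Y. Wu, The subsonic limit of the 3D Zakharov system, arXiv:2607.12685 (2026).

[KT] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998), 955–980.

[KPV] C. Kenig, G. Ponce and L. Vega, On the Zakharov and Zakharov–Schulman systems, *J. Funct. Anal.* 127 (1995), 204–234.

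[MN1] N. Masmoudi and K. Nakanishi, From the Klein–Gordon–Zakharov system to the nonlinear Schrödinger equation, *J. Hyperbolic Differ. Equ.* 2 (2005), 975–1008.

[MN2] N. Masmoudi and K. Nakanishi, Energy convergence for singular limits of Zakharov type systems, *Invent. Math.* 172 (2008), 535–583.

[OT] T. Ozawa and Y. Tsutsumi, The nonlinear Schrödinger limit and the initial layer of the Zakharov equations, *Differential Integral Equations* 5 (1992), 721–745.

[PV] F. Planchon and L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009), 261–290.

[SW] S. Schochet and M. Weinstein, The nonlinear Schrödinger limit of the Zakharov equations governing Langmuir turbulence, *Comm. Math. Phys.* 106 (1986), 569–580.
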